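\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Comp}{\mathbf{Comp}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\eop}{$~\Box$\medskip}
\begin{document}
\title{On shapes of cells in arbitrary computads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cells of many-to-one computads have unique descriptions by universal shapes. In an arbitrary computad we determine the largest set of cells, closed under factors, for which this remains true. We show that there is a largest class of computads forming a presheaf category. The absence of Eckmann--Hilton scalars is necessary for all cells to have shapes; it is sufficient in dimension $2$ but not in dimension $3$. The word problem is PSPACE-hard for $3$-computads and for positive $4$-computads.
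\end{abstract}

\tableofcontents

\section{Introduction}

Zawadowski \cite{Z} proved that every cell $y$ of a many-to-one computad $Q$ has a unique {\em description}: an ordered face structure $T$ with a computad map $T^*\to Q$ sending $id_T$ to $y$. For unrestricted computads this fails because of the Eckmann--Hilton argument, cf.\ \cite{MZ}, \cite{C}. In this paper we drop the restriction and determine how much of the theorem survives.

\subsection*{Shapes and numberings}

Fix a computad $P$, for instance the terminal computad $\cT$. A cell $x$ of $P^*$ {\em has a shape} if there is a cell $\tilde x$ over $x$, in a computad $S_x$ over $P$, such that every cell over $x$ is the image of $\tilde x$ under a unique map over $P$. If $P$ is the terminal many-to-one computad, these maps are the descriptions of \cite{Z}. The table shows the progression.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
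computads & cells shown to have shapes & shapes given by\\ \hline
many-to-one \cite{Z} & all & ordered face structures\\ \hline
no empty domains \cite{H} & all & polyplexes\\ \hline
arbitrary [this paper] & those with only rigid factors & gluing along any term\\ \hline
\end{tabular}
\end{center}

A cell made of $m$ indeterminates (indets) of top dimension is {\em rigid} if the $m!$ ways of numbering them give $m!$ different cells. Theorem \ref{main} says that, for any set of cells closed under factors, the following are equivalent: all its cells have shapes; all its cells are rigid; its factorizations lift uniquely along every map into $P$.

A concrete sufficient condition is that each top indet be joined to the boundary of the cell through indets of codimension one (Theorem \ref{teth}). This yields a linear criterion which covers the first two rows of the table and also allows empty domains and empty codomains in the same dimension (Corollary \ref{linear}). There is a largest class of computads forming a presheaf category, and up to dimension $3$ we identify it in terms of rigidity (Theorem \ref{presheaf}).

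The closest earlier work is Henry's \cite{H}. He treats a whole class of computads at once. He shows that shapes pass from one dimension to the next exactly when his polyplexes have no automorphisms, and he verifies this when no indet has empty domain or, dually, when none has empty codomain. For the set of {\em all} cells of a class, Theorem \ref{main} is a reformulation of his criterion. What is added is that other cells of the computad may be arbitrarily bad, in any dimension. Our proof lifts elementary moves between terms, a method used by Guetta \cite{G} for discrete Conduch\'e functors. The argument of Section \ref{s:teth} is in the spirit of Henry's analysis of automorphisms and of the boundary-connected diagrams of Delpeuch and Vicary \cite{DV}.

\subsection*{Two stronger statements}

One would like to say that Eckmann--Hilton is the only obstruction: all cells have shapes iff there is no {\em scalar}, i.e.\ no non-identity endomorphism of an identity cell. We prove this for $2$-computads (Proposition \ref{dim2}) and refute it in dimension $3$ (Theorem \ref{counter}). Moreover, whether all cells of a finite computad have shapes is undecidable (Corollary \ref{undec}).

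One would also like a combinatorial structure, analogous to an ordered face structure, that can be read off an expression and determines its value. Unless ${\rm NP}={\rm PSPACE}$, no such structure is computable in polynomial time, even for positive $4$-computads, where all cells have shapes (Theorem \ref{hard}). The word problem for computads is decidable \cite{M}, and it has a quadratic algorithm for planar string diagrams \cite{DV}. We know of no earlier hardness result for it.

\subsection*{Future work}

We do not describe the largest presheaf class combinatorially in dimensions $\geq4$, and we do not determine the complexity of the word problem for positive $3$-computads.

\subsection*{Content of the paper}

Sections \ref{s:terms} and \ref{s:lift} introduce terms, numberings and their lifts. Section \ref{s:main} proves the main theorem. Sections \ref{s:teth} and \ref{s:presheaf} derive the sufficient conditions and the results on presheaf categories. Sections \ref{s:scalars} and \ref{s:word} treat the two stronger statements. The Appendix lists the published facts (A1)--(A6) that we use.

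\subsection*{Notation and conventions}

$\Comp$ is the category of computads for strict $\omega$-categories, with maps sending indets to indets. $P^*$ is the $\omega$-category generated by $P$, and $P_n$ is the set of $n$-indets. A cell is identified with its identities, and $\dim x$ is the least $n$ for which $x$ is an $n$-cell. The composite $x*_ky$ is defined when $c^{(k)}x=d^{(k)}y$.

When cells of dimension $n$ are under discussion, $d,c$ stand for $d^{(n-1)},c^{(n-1)}$, and $\|u\|$ is the multiset of $(n-1)$-indets in an $(n-1)$-cell $u$. An $n$-indet $a$ has {\em empty domain} if $\|da\|=0$, and {\em empty codomain} if $\|ca\|=0$. A computad is {\em positive} if it has no indets of either kind. As in \cite{H}, a {\em class} of computads is a category $\Comp/J$ with $J$ a subcomputad of $\cT$.

\section{Terms and numberings}\label{s:terms}

For $x\in P^*$ and a computad $Q$ over $P$, let $F_x(Q)$ be the set of cells of $Q^*$ over $x$. Thus a shape of $x$ is a pair $(S_x,\tilde x)$ representing $F_x:\Comp/P\to Set$.

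A set $X\subseteq P^*$ is a {\em sieve} if $y*_kz\in X$ implies $y,z\in X$. By the unit laws, a sieve is closed under all $d^{(k)}$ and $c^{(k)}$. The {\em factors} of $x$ are the elements of the least sieve containing $x$. A sieve $X$ has {\em unique lifting} if composition
\[ F_y(Q)\times_{F_u(Q)}F_z(Q)\longrightarrow F_{y*_kz}(Q),\qquad u=c^{(k)}y, \]
is bijective for every $y*_kz\in X$ and every $Q$ over $P$.

Let $n\geq1$. An {\em $n$-term} is a well-formed expression built with the operations $*_k$, $k<n$, from $n$-indets, called its {\em leaves}, and cells of dimension $<n$, called {\em constants}. Every cell of dimension $\leq n$ is the value of an $n$-term. Two $n$-terms have the same value iff they are connected by a chain of {\em moves}, cf.\ \cite[\S7]{M}, \cite{G}. A move applies one of the following rules to a subterm, in either direction, provided the result is again a term.
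\begin{enumerate}
\item[(M1)] $(t_1*_kt_2)*_kt_3\leftrightarrow t_1*_k(t_2*_kt_3)$.
\item[(M2)] $u*_kt\leftrightarrow t$ and $t*_kv\leftrightarrow t$, where $u,v$ are the constants $d^{(k)}t$, $c^{(k)}t$.
\item[(M3)] $u*_kv\leftrightarrow w$, where $u,v,w$ are constants and $w$ is the value of $u*_kv$.
\item[(M4)] $(t_1*_lt_2)*_k(t_3*_lt_4)\leftrightarrow(t_1*_kt_3)*_l(t_2*_kt_4)$, where $k<l$.
\end{enumerate}
A move matches the leaves of the two terms bijectively. Hence a {\em loop} at $t$, i.e.\ a chain of moves from $t$ to $t$, induces a permutation of the leaves of $t$.

Let $\dim x=n\geq 1$, and let the terms for $x$ have $m$ leaves. Let $P\langle m\rangle$ be the $n$-computad over $P$ that agrees with $P$ below dimension $n$ and has $P_n\times\{1,\dots,m\}$ as its set of $n$-indets. The symmetric group $\Sigma_m$ acts on it over $P$. A {\em numbering} of $x$ is a cell of $P\langle m\rangle^*$ over $x$ in which each number occurs exactly once. We call $x$ {\em rigid} if it has $m!$ numberings. Cells of dimension $0$ are rigid by convention.

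\begin{lemma}\label{number}
Let $t$ be a term for $x$, and let $\bar x$ be obtained by numbering its leaves.
\begin{enumerate}
\item $\Sigma_m$ acts transitively on the numberings of $x$.
\item The stabilizer of $\bar x$ consists of the permutations induced by loops at $t$. So $x$ is rigid iff all loops at $t$ induce the identity.
\item If $x$ has a shape, then $x$ is rigid.
\end{enumerate}
\end{lemma}

\pf A term over $P\langle m\rangle$ is a term over $P$ with numbers attached to its leaves, and moves just carry the numbers along.

Ad 1. A term for any numbering can be moved until its underlying term is $t$.

Ad 2. Two numbered copies of $t$ have the same value iff a chain of moves connects them. Such a chain is a loop at $t$.

Ad 3. Let $\tau:S_x\to P\langle m\rangle$ send $\tilde x$ to $\bar x$. If $\sigma\bar x=\bar x$, then $\sigma\tau=\tau$ by uniqueness. All $n$-indets occurring in $\bar x$ are in the image of $\tau$. So $\sigma$ fixes every number. \eop

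For finite $P$, rigidity of a given cell is decidable by Makkai's solution of the word problem.

\section{Lifting of terms}\label{s:lift}

Call a shape $(S_u,\tilde u)$ {\em tidy} if $S_u$ is finite, has dimension $\dim u$, and each of its indets of that dimension occurs exactly once in $\tilde u$. In this section $x$ is a cell of dimension $n\geq1$ satisfying:
\begin{quote}
(H) The factors of $x$ of dimension $<n$ have tidy shapes, and the sieve they form has unique lifting.
\end{quote}
For a term $t$ over $P$, let $L_t(Q)$ be the set of its {\em lifts}, i.e.\ of terms over $Q$ that map to $t$.

\begin{lemma}\label{lift}
Assume (H), and let $t$ be a term for $x$.
\begin{enumerate}
\item $L_t$ is represented by a finite $n$-computad $S_t$ over $P$. The leaves of the universal lift $\tilde t$ are distinct, and they are all the $n$-indets of $S_t$.
\item A lift of $t$ is determined by its leaves and the domain of its value.
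\item Given a move from $t$ and a lift of $t$, there is exactly one move over it starting at that lift.
\item Evaluation $L_t\to F_x$ is surjective. If $x$ is rigid, it is bijective.
\end{enumerate}
\end{lemma}

\pf We prove 1 and 2 for all subterms, by induction.

Ad 1. For a constant $u$ take $S_u$. For a leaf $a$, let $B_a(Q)$ be the set of parallel pairs of cells over $(da,ca)$. The functor $B_a$ is the pullback of $F_{da}$ and $F_{ca}$ over $F_{d^{(n-2)}a}\times F_{c^{(n-2)}a}$, or their product if $n=1$. By (H) and (A1), it is represented by a finite computad of dimension $<n$. Adjoining one $n$-indet along the universal pair gives a computad representing $L_a$. Finally, $L_{t_1*_kt_2}=L_{t_1}\times_{F_u}L_{t_2}$ with $u=c^{(k)}t_1$, so we may put
\begin{equation}\label{po}
S_{t_1*_kt_2}=S_{t_1}+_{S_u}S_{t_2}.
\end{equation}
As $S_u$ has no $n$-indets, the claim about leaves follows from (A1).

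Ad 2. This is clear for constants and leaves. Let $t_1'*_kt_2'$ be a lift of $t_1*_kt_2$. If $k<n-1$, its domain is $dt_1'*_kdt_2'$, which determines $dt_1'$ and $dt_2'$ by (H). If $k=n-1$, its domain is $dt_1'$. Then $t_1'$ is determined by induction, and so is $dt_2'=ct_1'$. In both cases the inductive hypothesis finishes the argument.

Ad 3. For (M1) this is immediate. For (M2), a cell $u'$ over $u$ has dimension $\leq k$, so $u'*_kt'$ is well formed iff $u'=d^{(k)}t'$; similarly for $v$. For (M3) it is the unique lifting in (H).

For (M4), if the left side of a lifted instance is well formed then so is the right side, in any $\omega$-category. If the right side is well formed, then
\[ c^{(l)}t_1'*_kc^{(l)}t_3'=d^{(l)}t_2'*_kd^{(l)}t_4'. \]
Since the left side over $P$ is a term, these two factorizations lie over the same factorization of a factor of $x$ of dimension $\leq l<n$. By (H), $c^{(l)}t_1'=d^{(l)}t_2'$ and $c^{(l)}t_3'=d^{(l)}t_4'$. So the lifted left side is well formed.

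Ad 4. Take a term for a cell over $x$. Its image is connected to $t$ by moves. Lifting them gives a lift of $t$ with the same value.

Two lifts of $t$ with the same value are connected by a chain lying over a loop at $t$. If $x$ is rigid, this loop induces the identity permutation. Then the two lifts have the same leaves in the same places, and they coincide by 2. \eop

\section{A description of the cells}\label{s:main}

\begin{theorem}\label{main}
Let $P$ be any computad and $X\subseteq P^*$ a sieve. The following are equivalent.
\begin{enumerate}
\item Every cell in $X$ has a shape.
\item Every cell in $X$ is rigid.
\item $X$ has unique lifting.
\end{enumerate}
When they hold, the shapes are tidy, the shape of $x$ is $S_t$ for any term $t$ for $x$, and $S_{y*_kz}=S_y+_{S_u}S_z$ with $u=c^{(k)}y$.

In particular, the largest sieve whose cells have shapes consists of the cells all of whose factors are rigid.
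\end{theorem}

\pf $1\Rightarrow2$ is Lemma \ref{number}.3.

$3\Rightarrow2$. By induction on subterms, unique lifting implies that a lift of a term for $x\in X$ is determined by its value. Thus the $m!$ numbered copies of the term have distinct values.

$2\Rightarrow1,3$. We show by induction on $n$ that the cells in $X$ of dimension $\leq n$ have tidy shapes and unique lifting. For $n=0$ the shape is a point, and all factorizations are trivial.

Let $x\in X$ have dimension $n\geq1$. It satisfies (H) by the inductive hypothesis. By Lemma \ref{lift}, $F_x\cong L_t$ for every term $t$ for $x$, and $S_t$ is a tidy shape.

Now let $x=y*_kz$. If $k\geq n$, then $y=z=x$, the same holds for any lift, and there is nothing to prove. If $k<n$, choose terms $t_1,t_2$ for $y,z$, using a single constant for a cell of dimension $<n$. Since $y,z\in X$, we get
\[ F_x\cong L_{t_1*_kt_2}=L_{t_1}\times_{F_u}L_{t_2}\cong F_y\times_{F_u}F_z. \]
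This is unique lifting, and it gives the pushout formula. \eop

Thus, for a cell $x$ with only rigid factors, every cell $y\in F_x(Q)$ has a unique description $\tau_y:S_x\to Q$, and $\tau_{y*_kz}=[\tau_y,\tau_z]$ for all its factorizations. By (\ref{po}) and (A1), the faces of $S_x$ are obtained from any term by gluing finite sets.

\section{Tethered cells}\label{s:teth}

Let $\dim x=n\geq1$, and assume that the factors of $x$ of smaller dimension are rigid. By Theorem \ref{main}, (H) holds. Fix a term $t$ for $x$ and let $\tilde x$ be the value of $\tilde t$. We call the $(n-1)$-indets of $S_t$ {\em wires}, and write $\mathbf 1$ for the sum of all wires.

\begin{lemma}\label{wires}
\begin{enumerate}
\item With sums taken over the leaves $\alpha$ of $\tilde t$, we have
\[ \|d\tilde x\|+\sum\|c\alpha\|=\mathbf 1=\|c\tilde x\|+\sum\|d\alpha\|. \]
\item If a wire occurs in $c\alpha$ and in $d\beta$, then $\alpha$ stands to the left of $\beta$ in $\tilde t$.
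\end{enumerate}
\end{lemma}

\pf We use induction on subterms. For a constant, 1 is tidiness. For a leaf $a$, the wires are the disjoint union of those of $S_{da}$ and $S_{ca}$. For $t_1*_kt_2$ with $k<n-1$, they are the disjoint union of those of $S_{t_1}$ and $S_{t_2}$. Both claims follow in these cases.

Let $k=n-1$, and let $\tilde x_i$ be the value of $\tilde t_i$. By the inductive hypothesis, $\|c\tilde x_1\|$ and $\|d\tilde x_2\|$ have no repetitions. Hence both legs of the pushout (\ref{po}) are injective on wires, and
\[ \mathbf 1=\mathbf 1_1+\mathbf 1_2-\|c\tilde x_1\|=\mathbf 1_1+\mathbf 1_2-\|d\tilde x_2\|. \]
This gives 1. A wire common to the two sides occurs in $c\tilde x_1=d\tilde x_2$. By 1, it occurs neither in the domain of a leaf of $\tilde t_1$ nor in the codomain of a leaf of $\tilde t_2$. This gives 2. \eop

The {\em incidence graph} of $x$ has the leaves and the wires as vertices, and joins a leaf to the wires in its domain and codomain. By Lemma \ref{lift}.3 it does not depend on $t$, up to isomorphism. A connected component is {\em floating} if none of its wires occurs in $d\tilde x$ or $c\tilde x$. The cell $x$ is {\em tethered} if it has no floating component.

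\begin{theorem}\label{teth}
A tethered cell is rigid, and it has a shape.
\end{theorem}

\pf By Lemma \ref{lift}.3, a loop at $t$ gives a natural automorphism of $L_t$, hence an automorphism $g$ of $S_t$ over $P$. It fixes $\tilde x$ and permutes the leaves as the loop does.

Suppose $g$ fixes a cell $u'$ lying over a factor $u$ of dimension $n-1$. Then it fixes the description $S_u\to S_t$ of $u'$, and so it fixes every wire in $u'$. Therefore $g$ fixes the wires in $d\tilde x$ and $c\tilde x$, and it fixes the wires adjacent to any leaf that it fixes.

By Lemma \ref{wires}.1, a wire is in the domain of at most one leaf and in the codomain of at most one leaf. So $g$ fixes the leaves adjacent to any wire that it fixes. Hence $g$ is the identity on all components that are not floating. Now apply Lemmas \ref{number}.2 and \ref{lift}.4. \eop

\begin{corollary}\label{linear}
Suppose that for no $n$ is there a finite family $a_1,\dots,a_r$ of $n$-indets of $P$, repetitions allowed, such that
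\begin{enumerate}
\item $\sum_i\|da_i\|=\sum_i\|ca_i\|$;
\item some $a_i$ has empty domain and some $a_j$ has empty codomain.
\end{enumerate}
Then every cell of $P^*$ has a shape.
\end{corollary}

\pf By induction on dimension and Theorem \ref{teth}, it suffices to exclude floating components. By Lemma \ref{wires}.1, each wire of such a component is in the codomain of exactly one of its leaves and in the domain of exactly one. So the component contains leaves, and their images in $P$ satisfy 1. By Lemma \ref{wires}.2, its leftmost leaf has empty domain and its rightmost leaf has empty codomain. \eop

The same proof shows that cells of dimension $1$ are always tethered.

{\em Examples.} Condition 2 is impossible for many-to-one computads and for the classes of \cite{H}. So we recover the existence and uniqueness of descriptions in both cases. In the many-to-one case $S_x$ is the computad generated by the ordered face structure of $x$, since both represent $F_x$.

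Condition 1 is impossible whenever the $(n-1)$-indets can be given real weights, of either sign, so that every $n$-indet lowers the total weight. For instance, take $2$-indets $a:f\to f$, $\delta:f\to ff$, $\mu:ff\to f$ and $3$-indets $1_f\to a$ and $\delta*_1\mu\to1_f$. This defines a class with both empty domains and empty codomains in dimension $3$, in which all cells have shapes.

\section{The largest presheaf class}\label{s:presheaf}

There is no largest class in which all cells have shapes. Indeed, each of the indets $1\to f$ and $f\to1$ is allowed by Corollary \ref{linear}, but together they form a scalar, cf.\ Proposition \ref{dim2}. The presheaf property behaves better.

\begin{theorem}\label{presheaf}
Let $P$ be a computad.
\begin{enumerate}
\item $\Comp/P$ is a presheaf category iff every indet of $P$ has a shape.
\item This holds if the domain and codomain of each indet of $P$ have only rigid factors. For $\dim P\leq3$ this condition is also necessary.
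\item There is a largest subcomputad $\cR\subseteq\cT$ such that $\Comp/\cR$ is a presheaf category.
\end{enumerate}
\end{theorem}

\pf Ad 1. By (A1), for an indet $a$ the set $F_a(Q)$ consists of the indets over $a$. These functors preserve colimits and jointly reflect isomorphisms. If they are representable, (A5) applies.

Conversely, let $\Comp/P$ be a presheaf category. Then so is its slice $\Comp/P_{\leq n}$. For $n\geq1$ this slice is the comma category $Set\downarrow B$, where $B=\coprod_{a\in P_n}B_a:\Comp/P_{\leq n-1}\to Set$ and $B_a$ is as in Lemma \ref{lift}. By (A4), $B$ is a coproduct of representables. Each $B_a$ takes the terminal object to a point, so each $B_a$ is representable. Adjoining one indet along the universal pair gives a shape of $a$. Indets of dimension $0$ always have shapes.

Ad 2. Under the stated condition, Theorem \ref{main} gives (H) for each indet $a$, and Lemma \ref{lift} gives a shape of $a$.

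Let $\dim P\leq3$ and suppose the condition fails. Cells of dimension $\leq1$ are rigid, so for some $3$-indet $a$, say $da$ has a non-rigid factor of dimension $2$. A term for this factor is a subterm of a term for $da$. Hence $da$ is not rigid, and a numbering $\bar u$ of $da$ is fixed by some $\sigma\neq1$.

Enlarge $P\langle m\rangle$ by a copy, numbered $0$, of each $2$-indet of $P$. Then adjoin one $3$-indet $\bar a$ from $\bar u$ to the copy of $ca$ with all numbers $0$. The permutation $\sigma$ extends to an automorphism over $P$ fixing $\bar a$. If $a$ had a shape, $\sigma$ would fix the description of $\bar a$, and hence every indet in $\bar u$. This is a contradiction.

Ad 3. Let $a$ be an indet of $J\subseteq\cT$, and let $Q_J\subseteq Q$ be the inverse image of $J$. The functor $Q\mapsto Q_J$ is right adjoint to the inclusion of $\Comp/J$, and $F_a(Q)=F_a(Q_J)$. So a shape of $a$ over $J$ is a shape over $\cT$. Conversely, if $S$ is a shape over $\cT$, then its identity factors through $S_J$, so $S=S_J$ is a shape over $J$.

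Thus having a shape does not depend on $J$. By 1, the union $\cR$ of all $J$ for which $\Comp/J$ is a presheaf category has the same property. \eop

{\em Examples.} The class $\Comp/\cR$ contains all $2$-computads and all classes satisfying Corollary \ref{linear}. By Theorem \ref{teth} it also contains every $3$-computad in which the domains and codomains of $3$-indets are string diagrams without floating components. The usual presentations of an adjunction, and of a Frobenius algebra with unit and counit, are of this kind.

{\em Remark.} The necessity in 2 fails in dimension $4$. Take one $0$-indet, a $2$-indet $a:1\to1$, a $3$-indet $\gamma:a\to1$, and a $4$-indet $A:a*_0\gamma\to a*_0\gamma$. The factor $a*_0a$ is not rigid. But a cell over $a*_0\gamma$ is uniquely of the form $a'*_0\gamma'$, and two such cells are parallel iff $a'=a''$ and $d\gamma'=d\gamma''$. So $B_A$ is representable, and $A$ has a shape.

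\section{Scalars}\label{s:scalars}

A {\em scalar} is a cell $z$ of dimension $n\geq2$ such that $dz=cz$ has dimension $\leq n-2$.

\begin{proposition}\label{dim2}
\begin{enumerate}
\item If all cells of $P^*$ have shapes, then $P^*$ has no scalars.
\item If $\dim P\leq2$, the converse holds.
\end{enumerate}
\end{proposition}

\pf Ad 1. Let $z$ be a scalar, and number two copies $z',z''$ of it by disjoint sets. By the Eckmann--Hilton argument, $z'*_{n-1}z''=z''*_{n-1}z'$. So $z*_{n-1}z$ is not rigid.

Ad 2. By Theorem \ref{teth}, it suffices to get a scalar from a floating component of a $2$-cell $x$. Write $x$ as a vertical composite of whiskered indets. Draw it as a string diagram, with vertices at distinct heights, monotone wires, and regions labelled by $0$-indets.

The floating component is a compact connected plane graph $\Gamma$, disjoint from the rest of the diagram and from its boundary. As $\Gamma$ is connected, in each face of $\Gamma$ the points close to $\Gamma$ form a connected collar. This collar lies in a single region of the diagram; give the face the label of that region. Now $\Gamma$ is by itself a labelled string diagram with no input and no output wires. Read level by level, it is a scalar. \eop

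\begin{corollary}\label{undec}
It is undecidable whether all cells of a given finite $2$-computad have shapes.
\end{corollary}

\pf Take a finite semigroup presentation and non-empty words $u,v$. Let $P$ have one $0$-indet. Its $1$-indets are the generators and two brackets. Its $2$-indets are the relations, in both directions, together with $1\to\langle u\rangle$ and $\langle v\rangle\to1$.

If $u=v$ in the semigroup, there is a scalar. Conversely, a scalar gives a non-empty derivation from the empty word to itself. Consider its last insertion of $\langle u\rangle$. From then on, the word between these two brackets changes only by the relations, and it equals $v$ when the brackets are removed. So $u=v$ in the semigroup. Apply Proposition \ref{dim2} and \cite{P}. \eop

\subsection*{A symmetry without scalars}

We write juxtaposition for $*_0$, a dot for $*_1$, and a semicolon for $*_2$. Let $f$ be the $1$-indet of $\cT$, and let $A_{i,j}:f^i\to f^j$ be its $2$-indets. Put
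\[ m_i=A_{1,i+2}\cdot A_{i+2,1}\quad(0\leq i\leq3),\qquad
w=A_{3,2}\,ff\,A_{3,4},\qquad w'=A_{2,3}\,ff\,A_{4,3}. \]
Let $J\subseteq\cT$ consist of the $0$-indet, $f$, the twelve $2$-indets just used, and the $3$-indets
\[ V_0:ff\to m_0m_1,\qquad V_1:m_1f\to fm_2,\qquad V_2:m_2m_3\to ff, \]
\[ V_3:fm_0\to m_3f,\qquad \Theta:w\cdot w\to w'\cdot w'. \]
Indices are taken modulo $4$. Thus $V_i$ creates or consumes $m_i$ on its left strand and $m_{i+1}$ on its right strand. Each $m_j$ is created by one of $V_{j-1},V_j$ and consumed by the other.

Going once through the four $V_i$ shifts the strands by four, which prevents them from closing up to a scalar. The indet $\Theta$ compensates for this shift.

\begin{theorem}\label{counter}
$J^*$ has no scalars, but it has a $3$-cell without a shape.
\end{theorem}

We first construct the cell. Take two numbered copies $V_i',V_i''$ of each $V_i$, signs $\epsilon_0,\dots,\epsilon_3\in\{+,-\}$, and put $M_j=m_j\cdot m_j$. Let $U_i$ be the $3$-cell on two strands that applies $V_i'$ and then $V_i''$. Its domain and codomain are those of $V_i$ with each $m_j$ replaced by $M_j$. If $\epsilon_j=+$, then $V_i'$ creates or consumes the first factor of $M_j$ and $V_i''$ the second. If $\epsilon_j=-$, it is the other way round.

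So $U_i$ depends only on $\epsilon_i,\epsilon_{i+1}$. By interchange,
\begin{equation}\label{pm}
U_i=V_i'\cdot V_i''\ \text{ if both signs are }+,\qquad U_i=V_i''\cdot V_i'\ \text{ if both are }-.
\end{equation}

\begin{lemma}\label{flip}
The four cells
\[ (fU_0);(U_3M_1),\quad (U_0f);(M_0U_1),\quad (U_1M_3);(fU_2),\quad (M_2U_3);(U_2f) \]
do not depend on $\epsilon_0$, $\epsilon_1$, $\epsilon_2$, $\epsilon_3$, respectively.
\end{lemma}

\pf Each cell lives on three strands and has four steps $V',V'',W',W''$. Here $V$ creates and $W$ consumes $m=m_j$ on the middle strand, and $\epsilon_j$ is the sign in question. Up to mirror image, $V:af\to a'm$ acts on the two left strands and $W:mb\to fb'$ on the two right ones, where $a,a',b,b'$ are $2$-cells $f\to f$.

The first and last steps do not involve $\epsilon_j$. The two middle steps compose to
\[ \lambda\cdot(fW')\cdot(V''f)\cdot\rho\ \text{ if }\epsilon_j=+,\qquad
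\lambda\cdot(V''f)\cdot(fW')\cdot\rho\ \text{ if }\epsilon_j=-. \]
The $2$-cells $\lambda,\rho$ are the spare factors on the outer strands, and they do not depend on $\epsilon_j$. Use interchange to perform $W'$ first. As $dV''$ and $cW'$ are trivial on the middle strand, we get
\[ (fW')\cdot(V''f)=(aW');(V''b')=(V''f)\cdot(fW').\quad\Box \]

\noindent{\em Proof of Theorem \ref{counter}.}
For a cell $Z$ on three strands put $[Z]=f^2Zf^3$. For $Z$ on two strands, interchange gives
\begin{equation}\label{slide}
[fZ]\cdot w=w\cdot[Zf],\qquad [Zf]\cdot w'=w'\cdot[fZ].
\end{equation}
Define $K=K_1;K_2;K_3$, where
\[ K_1=w\cdot[U_0f]\cdot w,\qquad K_2=[U_3f]\cdot\Theta\cdot[U_1f],\qquad K_3=w'\cdot[U_2f]\cdot w'. \]
These are composable, since (\ref{slide}) gives
\begin{align*}
cK_1&=w\cdot[M_0M_1f]\cdot w=[fM_0f]\cdot w\cdot w\cdot[M_1ff]=dK_2,\\
cK_2&=[M_3ff]\cdot w'\cdot w'\cdot[fM_2f]=w'\cdot[M_2M_3f]\cdot w'=dK_3.
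\end{align*}
The three parts of $K_2$ can be performed in any order. Performing $U_3$ or $U_1$ first or last, and using (\ref{slide}), we find that
\begin{itemize}
\item $K$ begins with $[(fU_0);(U_3M_1)]\cdot w\cdot w$, when $U_3$ is first;
\item $K$ begins with $w\cdot[(U_0f);(M_0U_1)]\cdot w$, when $U_1$ is first;
\item $K$ ends with $w'\cdot w'\cdot[(U_1M_3);(fU_2)]$, when $U_1$ is last;
\item $K$ ends with $w'\cdot[(M_2U_3);(U_2f)]\cdot w'$, when $U_3$ is last.
\end{itemize}
In each case the rest of $K$ involves only $\Theta$ and the other two $U_i$. By Lemma \ref{flip}, $K$ is independent of each of the four signs.

By (\ref{pm}), changing all signs from $+$ to $-$ exchanges $V_i'$ with $V_i''$ for every $i$. Thus $K$ is a numbering fixed by a non-trivial permutation. Its image in $J^*$ has no shape, by Lemma \ref{number}.3.

It remains to exclude scalars. There are none in dimension $2$, since no $2$-indet of $J$ has empty domain. The indet $\Theta$ lowers the number of occurrences of $A_{3,2}$, and no $3$-indet raises it. So a scalar of dimension $3$ would be a composite of whiskered $V_i$'s. We construct a function $\Phi$ on $2$-cells which each of these strictly increases.

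To a $2$-cell $u:f^i\to f^j$ assign an increasing piecewise linear bijection $h_u:[0,i]\to[0,j]$. It is linear for indets, concatenation corresponds to $*_0$, and composition corresponds to $*_1$. Note that $h_{m_i}$ is the identity.

Write $u=u_1\cdot\ldots\cdot u_r$ with the $u_e$ whiskered indets. If $u_e=f^kA_{1,i+2}f^{k'}$, give it the contribution $s_i\,h_{u_1\cdot\ldots\cdot u_{e-1}}^{-1}(k)$, where $(s_0,s_1,s_2,s_3)=(-1,1,1,-1)$. Other indets contribute $0$. Exchanging two neighbouring indets leaves all contributions unchanged. So by (A3) their sum $\Phi(u)$ is well defined.

A step $\lambda\cdot(f^kV_if^{k'})\cdot\rho$ only inserts or deletes cells $m_j$, so it leaves the other contributions unchanged. Inspection of the four $V_i$ shows that it changes $\Phi$ by $h_\lambda^{-1}(k+1)-h_\lambda^{-1}(k)>0$. \eop

A map of computads sends scalars to scalars. So no computad in the class $\Comp/J$ has a scalar.

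\section{The word problem}\label{s:word}

An instance of the {\em word problem} is a finite computad, with the boundaries of its indets given by expressions in lower indets, together with two expressions. The question is whether they have the same value.

\begin{theorem}\label{hard}
The word problem is PSPACE-hard for
\begin{enumerate}
\item $3$-computads;
\item positive $4$-computads whose indets of dimensions $1,2,3$ have indets as domains and codomains.
\end{enumerate}
\end{theorem}

Isomorphism of finite relational structures is in NP. So, unless ${\rm NP}={\rm PSPACE}$, in neither case can one compute in polynomial time a structure whose isomorphism type is a complete invariant of the value of an expression.

We reduce from the problem (A6). Let $\varphi$ be a CNF formula in variables $\xi_j$. We may assume that no variable occurs twice in a clause. Two solutions are {\em adjacent} if they differ in one variable. In that case every clause has a true literal in some other variable.

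\medskip\noindent{\em Proof of Theorem \ref{hard}.1.}
We view a Petri net as a $3$-computad, cf.\ \cite{Gd}. Take one $0$-indet, no $1$-indets, and the clauses as $2$-indets. The $2$-cells are then multisets of clauses. Add a $3$-indet $E_j$ from the sum of the clauses containing $\neg\xi_j$ to the sum of those containing $\xi_j$. Add a $3$-indet $T$ from the sum of all clauses to itself.

For a set $s$ of true variables put $u_s=\sum_{j\in s}cE_j+\sum_{j\notin s}dE_j$. The multiplicity of a clause in $u_s$ is the number of its true literals. For a solution $s$, let $x_s$ start at $u_\emptyset$ and apply the $E_j$ with $j\in s$, then $T$, then the remaining $E_j$.

The $E_j$ commute with each other. If $j\notin s$ and $s\cup\{j\}$ is also a solution, then $u_s\geq dT+dE_j$. So $T$ and $E_j$ commute there, and $x_s=x_{s\cup\{j\}}$.

Conversely, in any factorization of $x_s$ into atoms, the $E_j$ preceding $T$ form a solution. An exchange alters this solution in at most one variable. By (A3), $x_s=x_{s'}$ iff $s$ and $s'$ are connected. \eop

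For the positive case we pass through a problem about linear orders on a set of {\em events}. A {\em gate} $(O;I_1,I_2)$ or $(O;I_1)$ has an output event and one or two input events. A {\em forward} gate requires the output to come after at least one input. A {\em backward} gate requires it to come before at least one input. An order is {\em admissible} if it satisfies all gates. Two admissible orders are {\em adjacent} if they differ by transposing two neighbours.

\begin{lemma}\label{orders}
It is PSPACE-hard to decide whether two admissible orders are connected, even if any two events share at most one gate.
\end{lemma}

\pf Take an event $T$, an event $E_\ell$ for each literal $\ell$, an event $Z_j$ for each variable, and events $Y_1,\dots,Y_r$ for each clause $\ell_1\vee\dots\vee\ell_r$. The forward gates are
\[ (Y_1;E_{\ell_1}),\qquad (Y_i;Y_{i-1},E_{\ell_i})\ \ (1<i\leq r),\qquad (T;Y_r),\qquad (Z_j;T). \]
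The backward gates are $(Z_j;E_{\xi_j},E_{\neg\xi_j})$. Any two events share at most one gate.

Call a set of literals {\em good} if it is consistent and meets every clause. In an admissible order, the literals preceding $T$ form a good set. Complete it to a solution by making the undecided variables false. Adjacent orders then give equal or adjacent solutions.

For a good set $s$, let $o(s)$ be the admissible order consisting of the following blocks:
\begin{quote}
the $E_\ell$ with $\ell\in s$;\quad the $Y_i$ with $\{\ell_1,\dots,\ell_i\}\cap s\neq\emptyset$;\quad $T$;\quad the $Z_j$;\quad the other $E_\ell$;\quad the other $Y_i$.
\end{quote}
Within blocks we use a fixed order in which $Y_{i-1}$ precedes $Y_i$.

Suppose $s$ and $s\cup\{\ell\}$ are good. Starting from $o(s)$, move $E_\ell$ left to its place in the first block. Only the backward gate of its variable could be violated, and that gate is satisfied by the opposite literal. Next move left the $Y_i$ that now belong to the second block, in their order. Each of them stays after $E_\ell$ or after $Y_{i-1}$. Moving an input of a forward gate to the left does no harm. So $o(s)$ is connected to $o(s\cup\{\ell\})$.

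Adjacent solutions, viewed as sets of literals, have a good intersection. Hence solutions $s,s'$ are connected iff $o(s),o(s')$ are. \eop

\noindent{\em Proof of Theorem \ref{hard}.2.}
Take a system of gates as in Lemma \ref{orders}. Add an {\em auxiliary} event $\Pi$ for each gate with two inputs.

{\em The computad.} There is one {\em page} for each gate and one for each event, auxiliary or not. We take one $0$-indet. For each page $p$ we take a $1$-indet $f_p$ and $2$-indets $g_p,g_p':f_p\to f_p$. The $3$-indets, called {\em letters}, go between $g_p$ and $g_p'$ as described below. A {\em word} is a $*_2$-composite of letters, and $g_p,g_p'$ are the empty words. We omit the subscript $p$.

The page of an event has one letter $z:g\to g$. Its initial word is $z$, and the event acts on it by the rule $z\mapsto z$. The page of a forward gate has letters $e_i:g\to g$, $l_i:g\to g'$ and $r_i:g'\to g$, for each input $I_i$. The rules on it are
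\[ I_i:\ e_i\mapsto l_ir_i,\qquad O:\ g'\mapsto g',\qquad \Pi:\ r_1l_2\mapsto g'. \]
The initial word is $e_1e_2$ and the final word is $l_1r_2$. With one input they are $e_1$ and $l_1r_1$. For a backward gate, reverse all rules and interchange the initial and final words.

Fix an order of the pages. Each event $\alpha$ becomes a $4$-indet. Its domain is the $*_0$-composite, over all pages, of the left side of its rule on $p$ if it has one, and of $f_p$ otherwise. Its codomain is formed likewise from the right sides. Because of the letters $z$, the computad is positive. It has the form required in 2.

{\em Commutation.} A {\em state} is a $*_0$-composite of words from $g$ to $g$, one on each page. Applying $\alpha$ at chosen places of a state gives a $4$-cell
\[ \lambda*_2(\alpha*_1v)*_2\rho. \]
Here $\lambda,\rho$ are $*_0$-composites of words, and $v$ has $f_p$ on the pages of $\alpha$ and words on the others. By interchange, this cell does not depend on how the word on a page not used by $\alpha$ is divided among $\lambda$, $v$ and $\rho$.

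Suppose two consecutive applications, of $\alpha$ and $\beta$, share at most one page, and on it they occupy disjoint segments, possibly empty, with that of $\alpha$ on the left. Dividing the words on the other pages suitably, we write their composite as
\[ \lambda*_2(\alpha*_1v)*_2\mu*_2(\beta*_1v')*_2\rho, \]
with $v,v'$ of dimension $\leq2$. Hence the two applications commute.

{\em The cell of an order.} Given an admissible order $o$, insert each forward $\Pi$ just after the later input of its gate, and each backward $\Pi$ just before the earlier input. Auxiliary events commute with each other, so their mutual order is immaterial.

On a two-input page, a non-auxiliary event then finds one of the words
\[ e_1e_2,\qquad l_1r_1e_2,\qquad e_1l_2r_2,\qquad l_1r_2. \]
By admissibility, the output finds one of the last three, and each of those has exactly one position of type $g'$. On a one-input page the output finds $l_1r_1$. So applying the events in turn to the initial state defines a $4$-cell $x_o$. It has an expression of polynomial size.

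{\em Adjacent orders give equal cells.} Let $\alpha,\beta$ be the transposed events. An auxiliary event attached to one of them, at a gate not containing the other, commutes with the other and can be moved out of the way. If $\alpha,\beta$ share no gate, they then commute.

Otherwise they share exactly one gate. It has two inputs, since both orders are admissible. Say it is forward; the backward case is the time reversal. If $\alpha,\beta$ are the inputs, then $I_1I_2\Pi=I_2I_1\Pi$.

If they are $O$ and $I_2$, then $I_1$ comes earlier. In the sequence $O\,I_2\,\Pi$, the event $O$ acts just after the letter $l_1$. This place is to the left of $e_2$ and to the left of $r_1l_2$. So $O\,I_2\,\Pi=I_2\,\Pi\,O$, as required. The case of $O$ and $I_1$ is symmetric.

{\em Equal cells give connected orders.} Consider any factorization of $x_o$ into atoms. Each event occurs exactly once in it. We claim that the order of the non-auxiliary events is admissible.

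Let $O$ be the output of a gate with page $p$, and write its atom as $\lambda*_2\eta*_2\rho$, as in (A3). The $2$-domain of $\eta$ contains $g_p'$. The $2$-domain of $\lambda$, which is that of $x_o$, does not. By (A2), $\lambda$ contains one of the letters $l_i$ of page $p$. So this letter occurs in both the domain and the codomain of the atom.

For a forward gate, such letters are absent initially and are produced only by the inputs. So some input precedes $O$. For a backward gate, they are absent finally and are consumed only by the inputs. So some input follows $O$. This proves the claim.

By (A3), $x_o=x_{o'}$ now implies that $o$ and $o'$ are connected. Lemma \ref{orders} finishes the proof. \eop

\section{Appendix}

We use the presentation by terms recalled in Section \ref{s:terms} and the following published facts.

\begin{description}
\item[(A1)] $\Comp$ is cocomplete and has a terminal object. The functors $Q\mapsto Q_n$ preserve colimits and jointly reflect isomorphisms. A cell that is mapped to an indet is an indet. Maps injective on indets are injective on cells, and the inverse image of a subcomputad is a subcomputad. See \cite[\S\S4,5]{M}, \cite[\S1]{H}.

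\item[(A2)] For $\dim x\leq n$, the multiset of leaves of an $n$-term for $x$ depends only on $x$. It is additive under $*_k$ for $k<n$, is natural in computad maps, and vanishes iff $\dim x<n$. Moreover $\|cx\|-\|dx\|=\sum(\|ca\|-\|da\|)$, summed over the leaves. In particular, computad maps preserve dimension. See \cite[\S1]{H}.

\item[(A3)] An {\em atom} of dimension $n\geq2$ is a cell obtained from an $n$-indet by successive operations $\lambda*_k(-)*_k\rho$, for $k=0,\dots,n-2$, with $\dim\lambda,\dim\rho\leq k+1$. Every cell of dimension $n$ is a $*_{n-1}$-composite of atoms. Any two such factorizations are connected by {\em exchanges} of neighbouring atoms,
\[ (A*_{n-2}dB)*_{n-1}(cA*_{n-2}B)\ \leftrightarrow\ (dA*_{n-2}B)*_{n-1}(A*_{n-2}cB), \]
with $A,B$ atoms. See \cite[\S\S8,9]{M}, \cite[Ch.\ 2]{F}.

\item[(A4)] Let $\mathcal E$ have a terminal object and let $B:\mathcal E\to Set$. Then $Set\downarrow B$ is a presheaf category iff $\mathcal E$ is one and $B$ is a coproduct of representables. See \cite[Theorems 4.1, 4.3]{CJ}, restated in \cite[\S2.1]{H}.

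\item[(A5)] A cocomplete locally small category is a presheaf category if it has a set of objects whose representable functors preserve colimits and jointly reflect isomorphisms. See \cite[Theorem 5.26]{K}.

\item[(A6)] It is PSPACE-complete to decide whether two solutions of a $3$-CNF formula are connected by a chain of solutions that changes one variable at a time. See \cite{GKMP}.
\end{description}

\begin{thebibliography}{GKMP}
\bibitem[CJ]{CJ} A. Carboni, P. Johnstone, {\em Connected limits, familial representability and Artin glueing}, Math. Structures Comput. Sci. 5 (1995); corrigenda, ibid.\ 14 (2004).
\bibitem[C]{C} E. Cheng, {\em A direct proof that the category of 3-computads is not cartesian closed}, arXiv:1209.0414.
\bibitem[DV]{DV} A. Delpeuch, J. Vicary, {\em Normalization for planar string diagrams and a quadratic equivalence algorithm}, arXiv:1804.07832.
\bibitem[F]{F} S. Forest, {\em Computational descriptions of higher categories}, PhD thesis, Institut Polytechnique de Paris, 2021.
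\bibitem[GKMP]{GKMP} P. Gopalan, P. Kolaitis, E. Maneva, C. Papadimitriou, {\em The connectivity of Boolean satisfiability: computational and structural dichotomies}, SIAM J. Comput. 38 (2009), arXiv:cs/0609072.
\bibitem[G]{G} L. Guetta, {\em Polygraphs and discrete Conduch\'e $\omega$-functors}, Higher Structures 4 (2020), arXiv:1812.05332.
\bibitem[Gd]{Gd} Y. Guiraud, {\em Two polygraphic presentations of Petri nets}, Theoret. Comput. Sci. 360 (2006), arXiv:math/0612088.
\bibitem[H]{H} S. Henry, {\em Non-unital polygraphs form a presheaf category}, Higher Structures 3 (2019), arXiv:1711.00744.
\bibitem[K]{K} G. M. Kelly, {\em Basic concepts of enriched category theory}, Cambridge University Press, 1982.
\bibitem[M]{M} M. Makkai, {\em The word problem for computads}, manuscript, McGill University, 2005.
\bibitem[MZ]{MZ} M. Makkai, M. Zawadowski, {\em The category of 3-computads is not cartesian closed}, J. Pure Appl. Algebra 212 (2008), arXiv:0710.5202.
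\bibitem[P]{P} E. Post, {\em Recursive unsolvability of a problem of Thue}, J. Symbolic Logic 12 (1947).
\bibitem[Z]{Z} M. Zawadowski, {\em On ordered face structures and many-to-one computads}, arXiv preprint, August 2007.
\end{thebibliography}

\end{document}
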